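\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\Z{\mathbb Z}\def\N{\mathbb N}\def\R{\mathbb R}\def\C{\mathbb C}\def\Q{\mathbb Q}
\def\cS{\mathcal S}\def\cN{\mathcal N}\def\cP{\mathcal P}\def\cK{\mathcal K}\def\cO{\mathcal O}
\def\wt{\widetilde}

\title[Walks with arbitrary steps in the quarter plane]{Differentially transcendental generating functions\\ of walks with arbitrary steps in the quarter plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider weighted walks in the quarter plane whose steps may be arbitrarily large, in all directions. We show that differential algebraicity of the generating function, in any one of its three variables, puts a strong constraint on a circle map attached to the real kernel curve. This constraint can be tested on the Newton polygon of the steps. It follows that for almost every Newton polygon, and for all positive weights, the generating function is differentially transcendental in each of its variables. We extend one of the criteria to orthants of any dimension. We also prove, whatever the polygon, that differential algebraicity in the length variable implies differential algebraicity in the two other variables.
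\end{abstract}

\maketitle

\section{Introduction}

\textbf{Framework.}
A \emph{model} consists of a finite set of steps $\cS\subset\Z^2$, a weight $d_{i,j}>0$ for each step, and a starting point $P_0=(i_0,j_0)\in\N^2$, where $\N=\{0,1,2,\dots\}$. The weight of a walk is the product of the weights of its steps. We let $Q(x,y;t)$ be the series in which the coefficient of $x^iy^jt^n$ is the total weight of the $n$-step walks from $P_0$ to $(i,j)$ that stay in $\N^2$. The jump polynomial is
\[
S(x,y)=\sum_{(i,j)\in\cS}d_{i,j}x^iy^j,
\]
and the \emph{Newton polygon} $\cN$ is the convex hull of $\cS$. All models are assumed to satisfy the following conditions.
\begin{enumerate}[label=(H\arabic*)]
\item The origin lies in the interior of $\cN$.
\item The walk is not trapped: from $P_0$, it can reach points arbitrarily far from both axes without leaving $\N^2$.
\item The abscissas of the steps have greatest common divisor $1$, and so do the ordinates.
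\end{enumerate}
For small steps, that is for $\cS\subset\{0,\pm1\}^2$, condition (H1) singles out the models whose kernel curve is elliptic. When $P_0=(0,0)$, condition (H2) says that some nonzero step lies in $\N^2$. Condition (H3) is a normalization. If all abscissas are multiples of $g$, we divide them by $g$ and replace $i_0$ by $\lfloor i_0/g\rfloor$, which changes $Q$ only by a monomial factor and the substitution $x\mapsto x^g$.

For $\star\in\{x,y,t\}$, the series $Q$ is \emph{$\partial_\star$-algebraic} if $Q,\partial_\star Q,\partial_\star^2Q,\dots$ are algebraically dependent over $\C(x,y,t)$. Otherwise it is \emph{differentially transcendental} in $\star$.
\bigskip

\textbf{Statement of the main results.}
For small steps, it is known which models are differentially algebraic, and the answer is the same for the three variables~\cite{Dre}. The proofs rely on the elliptic uniformization of the kernel curve. With large steps this curve usually has higher genus, and the functional equation has more than two unknown functions. Our main theorem settles the question for almost all Newton polygons, with no condition on the weights.

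\begin{theorem}\label{thm:main}
Assume that one of the following holds.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Some edge of $\cN$ has its endpoints in two opposite open quadrants.
\item No vertex of $\cN$ lies on an axis or on the ray spanned by $(i_0+1,j_0+1)$. Moreover, if $r_a$, for $a\in\Z/k\Z$, are the values of $|i/j|$ at the successive vertices $(i,j)$ of $\cN$, then
\[
\prod_{a\in I}\frac{r_{a+1}}{r_a}\neq1\qquad\text{for every nonempty proper subset } I\subset\Z/k\Z .
\]
\end{enumerate}
Then, for all positive weights, $Q(x,y;t)$ is differentially transcendental in each of $x$, $y$ and $t$.
\end{theorem}

For fixed $k$ and $P_0$, condition (ii) only fails on finitely many algebraic hypersurfaces in the coordinates of the vertices. Hence, among the lattice $k$-gons in $[-N,N]^2$ that surround the origin, the proportion covered by the theorem tends to $1$ as $N\to\infty$. Condition (i) holds for every triangle with no vertex on an axis, for instance the one with vertices $(2,1)$, $(-1,2)$, $(-2,-2)$. After a linear change of coordinates, it also covers the simple random walk in a convex wedge whose two walls have rational slopes of the same sign.

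Many of the remaining polygons are covered when the weights are generic.

\begin{corollary}\label{cor:generic}
Let $P_0=(0,0)$. Assume that $\cS$ contains two linearly independent steps, lying in opposite open quadrants, and that the convex cone they span does not contain $\N^2$. If the weights are algebraically independent over $\Q$, then $Q(x,y;t)$ is differentially transcendental in each of its variables.
\end{corollary}

This applies to every step set containing $(2,1)$ and $(-1,-1)$. Genericity cannot be dropped here, since the algebraic models $\mathcal G_\lambda$ of~\cite{BH2} contain these two steps.

The next result requires nothing beyond (H1)--(H3).

\begin{theorem}\label{thm:variables}
The series $Q(x,y;t)$ is $\partial_x$-algebraic if and only if it is $\partial_y$-algebraic. If it is $\partial_t$-algebraic, then it is $\partial_x$-algebraic and $\partial_y$-algebraic.
\end{theorem}

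Finally, criterion (i) holds in any dimension.

\begin{theorem}\label{thm:orthant}
Consider a model of walks in $\N^d$, $d\geq3$, with positive weights, satisfying the $d$-dimensional analogues of \textnormal{(H1)--(H3)}. Assume that the projection of its Newton polytope to the first two coordinates satisfies \textnormal{(i)}. Then $Q(x_1,\dots,x_d;t)$ is differentially transcendental in each of $x_1$, $x_2$ and $t$.
\end{theorem}

Our criteria are sufficient, not necessary. They are silent, for example, when $\cN$ is a rectangle with sides parallel to the axes and the weights are special. For such models we do not know whether $\partial_x$-algebraicity implies $\partial_t$-algebraicity. We also make no claim about univariate specializations such as $Q(1,1;t)$.
\bigskip

\textbf{State of the art.}
The classification of small-step models began with~\cite{BMM}. Differential algebraicity was proved for the decoupled models in~\cite{BBR}, differential transcendence was obtained by difference Galois theory in~\cite{DHRS}, and a criterion for weighted models was given in~\cite{HS}. The variable $t$ was treated in~\cite{DH,Dre}, and in~\cite{DEPR} for linear differential equations. In particular, for small steps the second assertion of Theorem~\ref{thm:variables} is due to Dreyfus and Hardouin~\cite{DH}. Their proof is Galois theoretic, while ours is elementary.

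Much less is known for large steps. The obstacles to an analytic solution are described in~\cite{FR}. Bostan, Bousquet-M\'elou and Melczer~\cite{BBM} define the orbit of a model and solve many models with a finite orbit. Following~\cite{BRS}, they also exclude \emph{linear} differential equations when a certain asymptotic exponent is irrational. Bonnet and Hardouin~\cite{BH1,BH2} attach a Galois group to the orbit and prove algebraicity for some models with small backward steps. We are not aware of a published result of differential transcendence for a model satisfying (H1) that does not reduce to small steps.

We do not use the complex kernel curve as a whole, but only its positive oval. On an arc of this oval, the functional equation computes the survival probability $\psi$ of an exponentially tilted walk, a quantity familiar from Martin boundary theory~\cite{IL}. We show that $\psi$ obeys a \emph{scalar} reflection law at both ends of the arc, however many unknown functions there are. The two reflections generate a circle map $\sigma$. As $t\to0$, this map tends to a piecewise linear map $T$ that depends only on $\cS$. Apart from a closure case, which needs a separate argument, the proof runs as follows:
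\[
\begin{array}{c}Q\text{ is differentially}\\ \text{algebraic}\end{array}
\Longrightarrow
\begin{array}{c}\sigma\text{ preserves an algebraic}\\ \text{projective connection}\end{array}
\Longrightarrow
\begin{array}{c}\text{the jumps of $T'$ cancel}\\ \text{along each infinite orbit.}\end{array}
\]

Several ingredients have precedents. The real involutions are used in~\cite{HRT} for singular walks. Continuation to a universal covering is the method of~\cite{KR} for small steps. The first implication is modelled on Ritt's theorem on Poincar\'e functions~\cite{Ritt}, as reinterpreted in~\cite{Cas,DVF}. The map $T$ is a variant of the chess billiard~\cite{NT}, and products of jumps along orbits are a classical invariant of piecewise linear circle maps~\cite{Lio}. We give full proofs of what we need from these sources.
\bigskip

\textbf{Structure of the paper.}
Section~\ref{sec:kernel} introduces the real kernel curve, continues $\psi$ to its universal covering, and defines $T$. Section~\ref{sec:prelim} contains general statements on differentially algebraic and algebraic functions. The theorems are proved in Section~\ref{sec:proof}.

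\section{Kernel of the walk}\label{sec:kernel}

\subsection{Functional equation}\label{sec:eq}
An \emph{exit walk} is a walk from $P_0$ whose last point, and no other, lies outside $\N^2$. Let $B(x,y;t)$ be the generating function of the exit walks that end at a negative ordinate, and $A(x,y;t)$ that of the other exit walks. If $m'$ and $m$ are the largest backward jumps in the horizontal and vertical directions, then
\[
A=\sum_{i=1}^{m'}A_i(y;t)\,x^{-i},\qquad B=\sum_{j=1}^{m}B_j(x;t)\,y^{-j}.
\]
Each $B_j$ is a finite linear combination, over $\R[x^{\pm1},t]$, of coefficients $[y^l]Q$. Each $A_i$ is a power series in $y$ and $t$, and is a finite linear combination, over $\R[y^{\pm1},t]$, of coefficients $[x^l]Q$ and $[x^ly^{l'}]Q$. Set $K=1-tS$. Appending one step to a confined walk gives either a confined walk or an exit walk, so
\begin{equation}\label{eq:func}
K(x,y;t)\,Q(x,y;t)=x^{i_0}y^{j_0}-A(x,y;t)-B(x,y;t).
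\end{equation}

Let $x,y,t>0$ satisfy $tS(x,y)\leq1$. The \emph{tilted walk} starts at $P_0$, takes the step $(i,j)$ with probability $td_{i,j}x^iy^j$, and is killed with the remaining probability. The probability that it exits the quadrant is $x^{-i_0}y^{-j_0}(A+B)$. Hence $A$ and $B$ converge at $(x,y;t)$. So does $Q$ if $tS(x,y)<1$.

\subsection{The real kernel curve and the group of the walk}
By (H1), the function $S(e^X,e^Y)$ is strictly convex and its gradient is a diffeomorphism of $\R^2$. So $S$ has a single critical point in $\R_{>0}^2$, where it takes its minimum $1/t_c$. Let $\Omega$ be the complement of this point in $\R_{>0}^2$. On $\Omega$, \emph{the letter $t$ always denotes the function $1/S(x,y)$}. The annulus $\Omega$ is foliated by the ovals
\[
C_t=\{(x,y)\in\R_{>0}^2: tS(x,y)=1\},\qquad 0<t<t_c,
\]
which are strictly convex in logarithmic coordinates. The vector field
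\[
\delta=xS_x\,y\partial_y-yS_y\,x\partial_x
\]
is tangent to the ovals and does not vanish on $\Omega$.

Let $x_{\max}(t)$ and $y_{\max}(t)$ be the maxima of $x$ and $y$ on $C_t$. These are continuous decreasing functions of $t$. By Section~\ref{sec:eq}, the $B_j$ are holomorphic for $0<|x|<x_{\max}(|t|)$, and the $A_i$ for $|y|<y_{\max}(|t|)$.

Let $\iota_1$ be the involution of $\Omega$ that exchanges the two points of an oval having the same abscissa. Define $\iota_2$ in the same way with ordinates, and set $\sigma=\iota_2\circ\iota_1$. These maps are algebraic, and they are real analytic by the Morse lemma. The fixed points of $\iota_1$ and $\iota_2$ are given by $S_y=0$ and $S_x=0$ respectively. For small steps they are the usual generators of the group of the walk.

The map $\sigma$ has no fixed point. Indeed, if $\iota_1p=\iota_2p$, then this point has the same abscissa and the same ordinate as $p$. Thus $p$ is fixed by both involutions, and $S_x=S_y=0$ at $p$.

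Consider the sector $\Delta=\{S_x>0,\ S_y>0\}$. It is bounded by two connected analytic curves, the \emph{walls}
\[
\Gamma_1=\{S_y=0,\ S_x>0\},\qquad \Gamma_2=\{S_x=0,\ S_y>0\},
\]
which consist of the rightmost and of the topmost points of the ovals. Let $\wt\Omega$ be the universal covering of $\Omega$, and let $\tau$ be the deck transformation that makes one counterclockwise turn. We fix a lift of $\Delta$ and of its walls, and keep the same names for them. Let $\wt\iota_k$ be the lift of $\iota_k$ that fixes $\Gamma_k$ pointwise, and set $\wt\sigma=\wt\iota_2\circ\wt\iota_1$. This map commutes with $\tau$.

Each oval lifts to a line, on which $\wt\sigma$ is increasing and has no fixed point. Therefore the images of $\overline\Delta$ under the group $\langle\wt\iota_1,\wt\iota_2\rangle$ tile $\wt\Omega$. The tiles form a doubly infinite chain, and $\wt\sigma$ shifts this chain forward by two places.

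\subsection{Analytic continuation of the survival probability}\label{sec:psi}
On $\Delta$ we have $x<x_{\max}(t)$ and $y<y_{\max}(t)$. So the function
\[
\psi(x,y)=x^{i_0}y^{j_0}-A(x,y;t)-B(x,y;t)
\]
is analytic on $\Delta$. It equals $x^{i_0}y^{j_0}$ times the probability that the tilted walk never exits. The drift $t(xS_x,yS_y)$ of this walk has positive coordinates. By (H2) and the law of large numbers,
\begin{equation}\label{eq:pos}
\psi>0\quad\text{on }\Delta .
\end{equation}

\begin{lemma}\label{lem:roots}
Let $(x,y)\in\Omega$, and let $y^-\leq y^+$ be the ordinates of $(x,y)$ and $\iota_1(x,y)$. Apart from $y^-$ and $y^+$, the polynomial $Z^mK(x,Z;t)$ has exactly $m-1$ roots $u_1,\dots,u_{m-1}$ in the disc $|Z|\leq y^+$, counted with multiplicity. They satisfy $0<|u_l|<y^-$.
\end{lemma}

\begin{proof}
The constant term of the polynomial is nonzero. Suppose that $Z$ is a root with $|Z|=y^\pm$. Then $tS(x,Z)=tS(x,|Z|)=1$, so $Z^j>0$ for all $(i,j)\in\cS$. By (H3), $Z=y^\pm$.

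If $y^-<y^+$, these two roots are simple, and $|tS(x,Z)|<1$ for $y^-<|Z|<y^+$. By Rouch\'e's theorem there are exactly $m$ roots in $|Z|<y^+$, and they lie in $|Z|\le y^-$. If $y^-=y^+$, this root is exactly double by strict convexity, and the count follows by continuity.
\end{proof}

Set $R(Z)=\prod_l(Z-u_l)$. Since the $u_l$ are separated from the other roots by a circle, the coefficients of $R$ are real analytic algebraic functions of $(x,t)$. Hence
\begin{equation}\label{eq:c1}
c_1(x,y)=y^{-m}R(y)=\frac1y\prod_{l=1}^{m-1}\Bigl(1-\frac{u_l}{y}\Bigr)
\end{equation}
is a positive, analytic and algebraic function on $\Omega$. Exchanging the roles of $x$ and $y$ defines $c_2$.

The next statement is the reflection law. It involves only one of the unknown series $B_j$.

\begin{proposition}\label{prop:reflection}
There is an analytic function $\beta$ on a neighborhood of $\Gamma_1$ such that
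\[
\beta=B_1(x;t)\ \text{ where }S_y<0,\qquad\qquad \psi=c_1\cdot(\beta-\beta\circ\iota_1)\ \text{ where }S_y>0 .
\]
The symmetric statement holds near $\Gamma_2$.
\end{proposition}

\begin{proof}
On $\Gamma_1$ we have $y<y_{\max}(t)$. So, near a point of $\Gamma_1$, the function
\[
G(Z)=Z^m\bigl(x^{i_0}Z^{j_0}-A(x,Z;t)\bigr)
\]
is holomorphic on a fixed disc $|Z|\leq r$ with $r>y^+$, and depends analytically on $(x,t)$. Define
\[
\beta(x,y)=\frac1{2\pi\mathbf i}\oint_{|Z|=r}\frac{G(Z)\,dZ}{(Z-y)R(Z)} .
\]
This function is analytic on both sides of $\Gamma_1$ and on $\Gamma_1$, and does not depend on the choice of $r$.

Take $(x,y)$ off the wall. The series $Q(x,Z;t)$ converges for $|Z|<y^+$. By~\eqref{eq:func}, the function $G(Z)-Z^mB(x,Z;t)$ is therefore divisible by $(Z-y^-)R(Z)$. Moreover, $Z^mB$ is a polynomial of degree at most $m-1$ whose coefficient of $Z^{m-1}$ is $B_1$, and $(Z-y)R(Z)$ is monic of degree $m$. Thus
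\[
\beta(x,y)-B_1(x;t)=\frac1{2\pi\mathbf i}\oint_{|Z|=r}\frac{G(Z)-Z^mB(x,Z;t)}{(Z-y)R(Z)}\,dZ .
\]
If $S_y<0$, then $y=y^-$ and the integrand has no pole, so $\beta=B_1$. If $S_y>0$, then $y=y^+$ and the only pole is $Z=y$, with residue $y^m\psi/R(y)=\psi/c_1$. In this case $B_1=\beta\circ\iota_1$ by the first case.

For $\Gamma_2$, we split the same sum $A+B$ according to the sign of the final abscissa.
\end{proof}

\begin{corollary}\label{cor:W}
The function $\psi$ extends analytically to $\wt\Omega$, where
\begin{equation}\label{eq:refl}
\psi\circ\wt\iota_k=-\frac{c_k\circ\iota_k}{c_k}\,\psi\qquad(k=1,2).
\end{equation}
It vanishes exactly on the walls of the tiles. The meromorphic function
\[
W=\frac{\psi\circ\tau}{\psi}
\]
satisfies $W\circ\wt\sigma=W$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:reflection}, $\psi/c_k$ extends across $\Gamma_k$ as an analytic function that is odd under $\iota_k$. We use~\eqref{eq:refl} to extend $\psi$ from tile to tile along the chain. The result is analytic across every wall, and~\eqref{eq:refl} holds everywhere by analytic continuation. The zeros are given by oddness and~\eqref{eq:pos}. Finally $\psi\circ\wt\sigma=a\psi$ for a function $a$ that is invariant under $\tau$, and $\tau$ commutes with $\wt\sigma$.
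\end{proof}

\subsection{Degeneration of the curve}\label{sec:trop}
Set $L=\log(1/t)$. As $t\to0$, the image of $C_t$ under $(x,y)\mapsto(\log x,\log y)/L$ tends to the polygon
\[
\cP=\Bigl\{(X,Y)\in\R^2:\ \max_{(i,j)\in\cS}(iX+jY)=1\Bigr\}.
\]
For small $t$, we identify $C_t$ with $\cP$ by radial projection of this image. The edges of $\cP$ lie on the lines $iX+jY=1$, where $(i,j)$ runs through the vertices of $\cN$ in cyclic order. At an interior point of such an edge, $td_{i,j}x^iy^j$ tends to $1$ and the other terms of $tS$ tend to $0$.

Let $F(X,Y)$ be the maximum of $iX+jY$ over the steps with $j\neq0$. For fixed $X$, it is strictly decreasing and then strictly increasing in $Y$. Let $\iota_1^0$ be the piecewise linear involution that fixes $X$ and exchanges the two values of $Y$ giving the same value of $F$. Define $\iota_2^0$ symmetrically, and set
\[
T=\iota_2^0\circ\iota_1^0 .
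\]
If $\cN$ has no vertex on an axis, then on $\cP$ the maps $\iota_1^0$ and $\iota_2^0$ simply exchange the ends of the vertical and of the horizontal chords.

The involution $\iota_1$ preserves the sum $S_1$ of the terms of $S$ with $j\neq0$, and exchanges the two sides of the minimum of $S_1(x,\cdot)$. Since $L^{-1}\log S_1(e^{LX},e^{LY})$ tends uniformly to $F$, the restriction of $\iota_1$ to $C_t$ tends uniformly to $\iota_1^0$. The same holds for $\iota_2$. So each $\iota_k^0$ is an orientation reversing involution of $\cP$, with exactly two fixed points. The point $\Gamma_k\cap C_t$ tends to one of them, which we call $v_k$. The map $T$ is an orientation preserving piecewise linear homeomorphism of $\cP$, and $\wt\sigma$ tends to a lift $\wt T$ of $T$. As for $\sigma$, a point is fixed by $T$ if and only if it is fixed by both involutions. In particular $T\neq\mathrm{id}$.

Parametrize $\cP$ by a coordinate that is affine on each edge. The \emph{jump} of $T$ at a point is the ratio of its right derivative to its left derivative. It equals $1$ at all but finitely many points. For an orbit $\cO$ of $T$, let $J(\cO)$ be the product of the jumps at its points. This number does not depend on the parametrization. We call the orbit \emph{broken} if $J(\cO)\neq1$.

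\begin{lemma}\label{lem:broken}
If $T$ has finite order, no orbit is broken. If $T$ has infinite order and has a periodic point, some infinite orbit is broken.
\end{lemma}

\begin{proof}
Jumps multiply under composition. So if $T^n=\mathrm{id}$, a power of $J(\cO)$ is a jump of the identity, and $J(\cO)=1$.

In the second case, take a power $g=T^n$ that has fixed points, and a component $(\alpha,\alpha')$ of the complement of its fixed point set. One of the slopes $g'(\alpha^+)$, $g'(\alpha'^-)$ is larger than $1$ and the other is smaller than $1$. Hence the product of the jumps of $g$ inside $(\alpha,\alpha')$ differs from $1$. So does their product along some orbit of $g$ in this interval. This orbit is infinite, and the product equals $J(\cO)$ for the orbit $\cO$ of $T$ that contains it.
\end{proof}

\section{Preliminary results on differential algebraicity}\label{sec:prelim}

Let $\partial$ be a derivation with rational coefficients. A series, or a germ of meromorphic function, is $\partial$-algebraic if its derivatives generate a field of finite transcendence degree over the rational functions. Such elements form a field that contains the algebraic functions. Each of them satisfies a nontrivial algebraic differential equation with coefficients in $\Q$; see~\cite{Kol} or~\cite[Section~3]{Dre}. An equation satisfied by a germ is satisfied by all its analytic continuations.

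\begin{lemma}\label{lem:closure}
The following holds.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If a power series in $y$ is $\partial$-algebraic, where $\partial$ is the derivative in another variable, then so are its coefficients.
\item If a germ $f(x,y)$ is both $\partial_x$-algebraic and $\partial_y$-algebraic, then it is $\delta$-algebraic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Setting $y=0$ in an equation with constant coefficients treats the constant term. We subtract this term, divide by $y$ and repeat.

(b) Choose $n$ such that $\partial_x^nf$ is algebraic over $\C(x,y)(f,\dots,\partial_x^{n-1}f)$, and choose $n'$ similarly for $\partial_y$. Differentiating these two relations shows, by induction, that all partial derivatives of $f$ are algebraic over the field generated over $\C(x,y)$ by the $\partial_x^a\partial_y^bf$ with $a<n$ and $b<n'$. So the $\delta^kf$ generate a field of finite transcendence degree.
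\end{proof}

We now prove a statement of Ritt type. Let $\mathcal M$ be a field of characteristic zero, with a derivation $\delta$ and an automorphism $\sigma^*$. Let $\cK$ be a subfield stable under both. Assume that $\delta\sigma^*=\lambda\,\sigma^*\delta$ for some nonzero $\lambda\in\cK$, and set
\[
\mu=\frac{\delta\lambda}{\lambda},\qquad \mathfrak s=\delta\mu-\frac{\mu^2}{2}.
\]
If $\sigma^*$ is composition with a map $\sigma$, then $\lambda$ is the derivative of $\sigma$ and $\mathfrak s$ is its Schwarzian derivative. An \emph{invariant projective connection} is an element $q\in\cK$ such that
\begin{equation}\label{eq:proj}
\lambda^2\sigma^*q+\mathfrak s=q .
\end{equation}

\begin{proposition}\label{prop:ritt}
Assume that some $W\in\mathcal M$ is $\delta$-algebraic over $\cK$ and satisfies $\sigma^*W=W$ and $\delta W\neq0$. Then there is an invariant projective connection.
\end{proposition}

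\begin{proof}
Suppose that there is none. We then have three facts.
\begin{enumerate}[label=(F\arabic*)]
\item No $u\in\cK$ satisfies $\lambda\sigma^*u+\mu=u$. Otherwise $q=\delta u-u^2/2$ satisfies~\eqref{eq:proj}.
\item No nonzero $f\in\cK$ satisfies $\lambda^r\sigma^*f=f$ with $r\geq1$. Otherwise $u=\delta f/(rf)$ contradicts (F1).
\item If $f\in\cK$ and $\sigma^*f=f$, then $\delta f=0$. This is (F2) applied to $\delta f$.
\end{enumerate}

Consider the ring $\cK[w_0,w_1,\dots]$, where $w_k$ has weight $k$. Extend $\delta$ and $\sigma^*$ to it by $\delta w_k=w_{k+1}$ and $\sigma^*w_k=(\lambda^{-1}\delta)^kw_0$. The evaluation $w_k\mapsto\delta^kW$ commutes with $\sigma^*$. So its kernel is a nonzero ideal that is stable under $\sigma^*$.

Well-order the monomials so that a lower weight gives a smaller monomial. Let $P$ be a nonzero element of the kernel whose leading monomial is minimal and has coefficient $1$. Write $P=P_0+P_1+\cdots$, where $P_r$ has weight $\omega-r$ and $P_0\neq0$. The polynomial $\lambda^\omega\sigma^*P$ has the same leading term as $P$. By minimality,
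\begin{equation}\label{eq:Pinv}
\lambda^\omega\sigma^*P=P .
\end{equation}

For $p\geq1$, let $D_p$ be the $\cK$-linear derivation given by $D_pw_k=k(k-1)\cdots(k-p)\,w_{k-p}$, which is zero for $k\le p$. It lowers the weight by $p$, and $[D_p,D_1]=(p-1)D_{p+1}$. An induction on $k$ gives
\[
\lambda^k\sigma^*w_k=\Bigl(1-\frac\mu2D_1+\frac{\mu^2}8D_1^2-\frac{\mathfrak s}6D_2\Bigr)w_k+(\text{terms of weight at most }k-3).
\]
Up to terms that lower the weight by at least three, this operator is the ring automorphism $\exp(-\frac\mu2D_1-\frac{\mathfrak s}6D_2)$. So the same formula holds for every monomial of weight $k$. We now compare the terms of each weight in~\eqref{eq:Pinv}, writing $P_r^\sigma$ for the result of applying $\sigma^*$ to the coefficients of $P_r$.

In weight $\omega$ we find $P_0^\sigma=P_0$, so the coefficients of $P_0$ are invariant. In weight $\omega-1$ we find
\[
\lambda P_1^\sigma-\frac\mu2D_1P_0=P_1 .
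\]
Suppose that a monomial has a coefficient $c\neq0$ in $D_1P_0$, and let $f$ be its coefficient in $P_1$. As $c$ is invariant, $u=-2f/c$ contradicts (F1). Hence $D_1P_0=0$, and then $P_1=0$ by (F2). In weight $\omega-2$ we now find
\[
\lambda^2P_2^\sigma-\frac{\mathfrak s}6D_2P_0=P_2 .
\]
Suppose that a monomial has a coefficient $c\neq0$ in $D_2P_0$, and let $f$ be its coefficient in $P_2$. Then $q=-6f/c$ satisfies~\eqref{eq:proj}. Hence $D_2P_0=0$.

By the commutation relation, $D_pP_0=0$ for all $p$. If the last variable occurring in $P_0$ were $w_k$ with $k\geq2$, we would have $D_{k-1}P_0=k!\,w_1\,\partial P_0/\partial w_k\neq0$. So $P_0=w_1^\omega g(w_0)$ for a polynomial $g$, and $\lambda^\omega\sigma^*P_0=P_0$. If $r\geq1$ were the first index with $P_r\neq0$, then~\eqref{eq:Pinv} would give $\lambda^rP_r^\sigma=P_r$, against (F2). Thus $P=w_1^\omega g(w_0)$, and $g(W)=0$. By (F3) the coefficients of $g$ are constants for $\delta$. This forces $\delta W=0$, a contradiction.
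\end{proof}

The last preliminary result is a standard consequence of the Newton polygon method.

\begin{lemma}\label{lem:mono}
Let $P(\xi,t,Z)$ be a polynomial that is squarefree and of positive degree in $Z$. There is a finite set $E\subset\R$ with the following property. Let $I$ be a compact interval disjoint from $E$. For $t>0$ small enough, and for $\operatorname{Re}\log\xi\in L\cdot I$ and $|\operatorname{Im}\log\xi|\leq1$, the roots of $P$ are analytic functions of $(\log\xi,t)$. Each of them is either identically zero or of the form
\[
c\,\xi^at^b\,\bigl(1+O(t^\varepsilon)\bigr),\qquad c\in\C^*,\quad a,b\in\Q,\quad\varepsilon>0 .
\]
Moreover, its \emph{growth exponent} $\nu(\ell)=a\ell-b$ is either identically zero or nowhere zero on $I$.
\end{lemma}

\begin{proof}
Put $\ell=\log|\xi|/L$. On a compact interval avoiding finitely many values of $\ell$, a given nonzero polynomial in $(\xi,t)$ equals one of its terms times $1+O(t^\varepsilon)$. We apply this to the coefficients and to the discriminant of $P$. The roots are then finite and distinct on a simply connected domain, hence analytic.

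Outside finitely many further values of $\ell$, the Newton polygon of $P$ with respect to the orders of magnitude of its coefficients has a constant shape. Each edge gives a monomial $\xi^at^b$ and a polynomial with constant coefficients. The corresponding roots of $P$, divided by $\xi^at^b$, are within $O(t^\varepsilon)$ of a nonzero root $c$ of this polynomial, after decreasing $\varepsilon$. By connectedness, $c$ is constant along each analytic root. Finally we add to $E$ the isolated zeros of the finitely many growth exponents.
\end{proof}

\section{Differential transcendence of the generating function}\label{sec:proof}

\subsection{Comparison of the three variables}

\begin{proof}[Proof of Theorem~\ref{thm:variables}]
By~\eqref{eq:func} and Lemma~\ref{lem:closure}(a), the series $Q$ is $\partial_x$-algebraic if and only if all the $B_j$ are. It is $\partial_y$-algebraic if and only if all the $A_i$ are. If it is $\partial_t$-algebraic, then so are all the $A_i$ and $B_j$.

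Take a generic point of $\Omega$, so that the $m$ roots $y^-,u_1,\dots,u_{m-1}$ of Lemma~\ref{lem:roots} are simple. For each of these roots, consider a small complex neighborhood of the corresponding point $(x,y)\in\C^2$. On it, $Q(x,y;1/S(x,y))$ converges, so~\eqref{eq:func} gives two expressions for a single germ:
\[
f(x,y)=\sum_{j}y^{-j}B_j\Bigl(x;\frac1{S(x,y)}\Bigr)=x^{i_0}y^{j_0}-\sum_ix^{-i}A_i\Bigl(y;\frac1{S(x,y)}\Bigr).
\]

If $Q$ is $\partial_y$-algebraic, the second expression shows that $f$ is $\delta$-algebraic, because $\delta S=0$. If $Q$ is $\partial_t$-algebraic, the first expression shows that $f$ is $\partial_y$-algebraic, and the second shows that $f$ is $\partial_x$-algebraic. By Lemma~\ref{lem:closure}(b), $f$ is again $\delta$-algebraic.

In both cases, $f$ is $\partial_x$-algebraic when written in the local coordinates $(x,t)$. The $m$ germs $f$ determine $B_1,\dots,B_m$ through an invertible Vandermonde system with algebraic entries. So the $B_j$ are $\partial_x$-algebraic, and so is $Q$. Exchanging $x$ and $y$ completes the proof.
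\end{proof}

\subsection{An obstruction to differential algebraicity}
For $0\le t_1<t_c$, let $\Omega'$ be the union of the ovals $C_t$ with $t_1<t<t_c$. Let $\cK$ be the field of meromorphic functions on $\Omega'$ that are algebraic over $\C(x,y)$. It is stable under $\delta$ and under $\sigma^*:f\mapsto f\circ\sigma$. As $\sigma$ preserves the ovals, we have $\delta\sigma^*=\lambda\sigma^*\delta$ with $\lambda\in\cK$. We say that $\sigma$ is \emph{projectively integrable} if, for some $t_1$, equation~\eqref{eq:proj} has a solution $q\in\cK$. In the quarter plane we will always obtain $t_1=0$; other values are needed only for orthants.

\begin{theorem}\label{thm:obstruction}
Assume that $Q$ is differentially algebraic in at least one of its variables. Then at least one of the following holds.
\begin{enumerate}[label=\textnormal{(\Alph*)}]
\item \textnormal{(Closure.)} We have $\delta W=0$, and there is an integer $n\geq3$ such that $\wt\sigma^{\,n}=\tau^2$ on $\Gamma_1\cup\Gamma_2$.
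\item \textnormal{(Integrability.)} The map $\sigma$ is projectively integrable.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $\psi$ is $\delta$-algebraic. If $Q$ is $\partial_x$-algebraic, then so is $B_1$. In Proposition~\ref{prop:reflection}, the functions $\beta$ and $\beta\circ\iota_1$ each coincide with $B_1(x;t)$ on one side of $\Gamma_1$. So they are $\delta$-algebraic, and so is $\psi$. If $Q$ is $\partial_y$-algebraic, we use $\Gamma_2$ instead. If $Q$ is $\partial_t$-algebraic, then $B_1(x;1/S(x,y))$ is $\partial_y$-algebraic, so the same argument shows that $\psi$ is $\partial_y$-algebraic. Using $\Gamma_2$, it is also $\partial_x$-algebraic, and Lemma~\ref{lem:closure}(b) applies.

The equation satisfied by $\psi$ holds on all of $\wt\Omega$. Hence $\psi\circ\tau$ and $W$ are $\delta$-algebraic. If $\delta W\neq0$, we apply Proposition~\ref{prop:ritt} in the field of meromorphic functions on $\wt\Omega$, and obtain (B).

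If $\delta W=0$, then on each lifted oval $\psi\circ\tau$ is a nonzero constant multiple of $\psi$. So $\tau$ permutes the zeros of $\psi$, which are the walls of the tiles. It shifts them by some number $n\geq1$ of places, while $\wt\sigma$ shifts them by two places. Thus $\wt\sigma^{\,n}=\tau^2$ on the walls. The values $n=1,2$ would give a fixed point of $\sigma$, so $n\geq3$.
\end{proof}

In case (A), letting $t\to0$ gives
\begin{equation}\label{eq:closure}
\wt T^{\,n}=\tau^2\quad\text{at the lifts of $v_1$ and $v_2$}.
\end{equation}
So $v_1$ and $v_2$ are periodic for $T$. The rotation number of $T$ is $2/n\notin\Z$, so $T$ has no fixed point.

For small steps, $\sigma$ preserves the holomorphic differential of the elliptic curve, so (B) always holds. The next subsection shows that (B) is very restrictive in general.

\subsection{Integrable case}

\begin{proposition}\label{prop:trop}
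If $\sigma$ is projectively integrable, then no infinite orbit of $T$ is broken.
\end{proposition}

\begin{proof}
\leavevmode
\begin{center}Step 1: Logarithmic coordinates.\end{center}
For $\xi\in\{x,y\}$, we use $\log\xi$ as a coordinate along the ovals. Let $q_\xi\in\cK$ be the expression of $q$ in this coordinate. It is defined by
\[
q=(\delta\log\xi)^2q_\xi+\delta u-u^2/2,\qquad u=\delta^2\log\xi\,/\,\delta\log\xi .
\]
Let $P_\xi(\xi,t,Z)$ be its minimal polynomial over $\C(\xi,t)$. For $\xi,\eta\in\{x,y\}$ and $M\geq1$, let $\varphi$ express $\log\eta\circ\sigma^M$ as a function of $\log\xi$ along each oval, and let $\{\varphi\}$ be its Schwarzian derivative. By~\eqref{eq:proj} and the chain rule for Schwarzian derivatives,
\begin{equation}\label{eq:inv}
\varphi'^2\cdot(q_\eta\circ\sigma^M)+\{\varphi\}=q_\xi\qquad\text{on }\Omega'.
\end{equation}
Hence the polynomials $P_\xi(\xi,t,Z)$ and $P_\eta\bigl(\eta\circ\sigma^M,t,(Z-\{\varphi\})/\varphi'^2\bigr)$ have a common root on $\Omega'$. Their resultant is meromorphic on $\Omega$, so it vanishes on all of $\Omega$.

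On each edge of $\cP$ we choose $\xi=x$, unless the edge is vertical, in which case we choose $\xi=y$. Then $\ell=\log\xi/L$ is an affine coordinate on the edge. Let $\mathcal E\subset\cP$ be the finite set formed by the vertices and by the points that Lemma~\ref{lem:mono} excludes for the chosen polynomials $P_\xi$.

\begin{center}Step 2: Localization at the two ends of an orbit.\end{center}
Let $\cO$ be an infinite orbit. Choose $v\in\cO$ and $M\geq1$ such that neither $v$ nor $T^Mv$ lies in $\mathcal E$, and such that all the points of $\cO$ with a nontrivial jump are among $v,\dots,T^{M-1}v$. Let $I$ be a small compact interval around $v$ such that $I$ and $I'=T^M(I)$ avoid $\mathcal E$, and such that $T^M$ is affine on each side of $v$. Let $\xi$ and $\eta$ be the variables chosen on $I$ and $I'$, and let $\kappa_-$, $\kappa_+$ be the two slopes of $T^M$. They have the same sign, and their ratio is $J(\cO)^{\pm1}$. We must prove that $\kappa_-=\kappa_+$.

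Consider the connected region of $\Omega$ formed by the points that lie over $I$ with $t$ small. On it, the roots of the two polynomials of Step 1 are analytic, and their resultant vanishes. So there are a root $g$ of $P_\xi$ over $I$, and a root $h$ of $P_\eta$ over a neighborhood of $I'$, such that on the whole region
\begin{equation}\label{eq:gh}
\varphi'^2\cdot(h\circ\sigma^M)+\{\varphi\}=g .
\end{equation}
By Lemma~\ref{lem:mono}, each of $g$ and $h$ is zero or asymptotic to a monomial:
\[
g\sim c\,\xi^at^b,\qquad h\sim c'\eta^{a'}t^{b'} .
\]
The point is that the same two monomials serve on both sides of $v$.

We also apply Lemma~\ref{lem:mono} to the algebraic function $\eta\circ\sigma^M$. It is asymptotic to a monomial on suitable subintervals $I_-$ and $I_+$ of $I$, one on each side of $v$. The exponent of $\xi$ must be $\kappa_\pm$, because $\sigma^M$ tends to $T^M$. By Cauchy's estimates, after shrinking $I_\pm$,
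\begin{equation}\label{eq:phi}
\varphi'=\kappa_\pm+O(t^\varepsilon),\qquad\{\varphi\}=O(t^\varepsilon)\qquad\text{over }I_\pm .
\end{equation}

\begin{center}Step 3: The case where $g$ does not tend to zero.\end{center}
Here $g\neq0$ and its growth exponent is nonnegative on $I$. By~\eqref{eq:gh} and~\eqref{eq:phi}, we have $\kappa_\pm^2\,h\circ\sigma^M\sim g$ over $I_\pm$. So $h\neq0$, and comparing growth exponents gives $a'\kappa_\pm=a$. If $a'\neq0$, then $\kappa_-=\kappa_+$. If $a'=0$, then $a=0$ and $b=b'$. In that case $\kappa_\pm^2=c/c'$, and again $\kappa_-=\kappa_+$.

\begin{center}Step 4: The case where $g$ tends to zero.\end{center}
Here $g=O(t^\varepsilon)$ over $I$. By~\eqref{eq:gh} and~\eqref{eq:phi}, $h\circ\sigma^M$ tends to zero over $I_\pm$. The growth exponent of $h$ has a constant sign, so $h=O(t^\varepsilon)$ near all of $I'$, after decreasing $\varepsilon$.

In the coordinate $\ell$, equation~\eqref{eq:gh} keeps its form, with $g$ and $h$ replaced by $L^2g$ and $L^2h$. These tend uniformly to zero. The equation $\{w\}=L^2g$ is solved by quotients of solutions of $z''+\frac12L^2g\,z=0$. So it has a solution $w_t$ that tends uniformly to $\ell$ on $I$. Likewise $\{w\}=L^2h$ has a solution $\widehat w_t$ that tends uniformly to $\ell$ near $I'$.

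By~\eqref{eq:gh}, the functions $\widehat w_t\circ\sigma^M$ and $w_t$ have the same Schwarzian derivative. They therefore take the same cross-ratio on any four points of $I$. Letting $t\to0$, we find that $T^M$ preserves cross-ratios on $I$. A piecewise affine map with this property is affine, so $\kappa_-=\kappa_+$.
\end{proof}

We obtain a criterion that involves only $T$.

\begin{theorem}\label{thm:T}
Assume that $T$ has a fixed point, or that $T$ has a periodic point while one of $v_1$, $v_2$ is not periodic. Then, for all positive weights, $Q$ is differentially transcendental in each of its variables.
\end{theorem}

\begin{proof}
Either assumption rules out (A), by~\eqref{eq:closure}. Either assumption also implies that $T$ has infinite order: in the first case, this is because $T\neq\mathrm{id}$ preserves the orientation. By Lemma~\ref{lem:broken} some infinite orbit is broken, and Proposition~\ref{prop:trop} rules out (B). We conclude with Theorem~\ref{thm:obstruction}.
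\end{proof}

\begin{example}
Take the steps $(2,1)$, $(-1,2)$, $(-2,-1)$, $(1,-2)$. With equal weights, this is the simple random walk in a right-angled wedge tilted by $\arctan(1/2)$. The covariance vanishes, so the asymptotic exponent used in~\cite{BRS,BBM} is rational and gives no information. The point $(\frac13,\frac13)$ has period two under $T$, so all periodic points have period two. But $v_2=(\frac15,\frac35)$ and $T^2v_2=(\frac{13}{40},\frac7{20})$. By Theorem~\ref{thm:T}, $Q$ is differentially transcendental in each variable.
\end{example}

\subsection{Closure case}

\begin{proposition}\label{prop:closure}
Assume that no vertex of $\cN$ lies on an axis or on the ray spanned by $(i_0+1,j_0+1)$. If \textnormal{(A)} holds, then $T$ has finite order.
\end{proposition}

\begin{proof}
By~\eqref{eq:closure}, $T$ has no fixed point. So $v_1\neq v_2$, and the images of the arc $[v_1,v_2]$ under the two lifted involutions tile the universal covering $\wt\cP$. Here $v_1$ and $v_2$ are the rightmost and the topmost vertices of $\cP$. The edges of the arc therefore correspond to the vertices of $\cN$ in the open positive quadrant.

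Let $V$ be the continuous function on $\wt\cP$ that is invariant under both lifted involutions and equals $(i_0+1)X+(j_0+1)Y$ on $[v_1,v_2]$. It is bounded and piecewise linear. By our assumption on the ray, it is not constant on any interval.

Let $v\in\wt\cP$ be a point whose orbit under the two involutions contains no vertex. Such points are dense. We claim that, for the points $p_t$ of the lifted ovals that correspond to $v$,
\begin{equation}\label{eq:val}
L^{-1}\log|xy\psi|(p_t)\longrightarrow V(v).
\end{equation}

Suppose first that $p_t$ tends to an interior point of an edge of $[v_1,v_2]$. The tilted walk then takes one given step, whose coordinates are positive, with probability $1-\epsilon$, where $\epsilon\to0$. There is $\gamma>0$ such that exiting at time $k$ requires at least $\gamma k$ other steps. So the exit probability is at most $\sum_{k\geq1}2^k\epsilon^{\gamma k}$, which tends to $0$. Thus $\psi\sim x^{i_0}y^{j_0}$, and~\eqref{eq:val} holds.

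In general, finitely many reflections bring us to this situation. By~\eqref{eq:refl}, it suffices to show that $yc_1$ and $xc_2$ stay bounded away from $0$ and $\infty$ when $(x,y)$ tends to an interior point of an edge. Let $(i,j)$ be the corresponding vertex of $\cN$, so that $j\neq0$. Then $K(x,yz;t)$ tends to $1-z^j$, locally uniformly for $z\in\C^*$. The zero $z=1$ of the limit is simple, and it is accounted for by the root $y$ itself. By Hurwitz's theorem, the numbers $u_l/y$ stay away from $1$. They have modulus less than $1$, so~\eqref{eq:c1} gives the bounds for $yc_1$. The case of $xc_2$ is symmetric. This proves~\eqref{eq:val}.

Since $W=\psi\circ\tau/\psi$ is constant on each lifted oval, \eqref{eq:val} shows that $V\circ\tau-V$ is constant. As $V$ is bounded, $V\circ\tau=V$. So the increasing homeomorphism $\wt T^{\,n}\tau^{-2}$ preserves $V$. By~\eqref{eq:closure} it fixes $v_1$, which is a local extremum of $V$ by symmetry. It therefore fixes all the local extrema, as they form a discrete set. Between two consecutive extrema $V$ is injective, so $\wt T^{\,n}\tau^{-2}$ is the identity.
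\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i), and let $v$ be the vertex of $\cP$ at which both endpoints of the given edge attain the maximum $1$. These two steps have ordinates of opposite signs, so $v$ minimizes $F$ on its vertical line. Hence $v$ is fixed by $\iota_1^0$. Their abscissas also have opposite signs, so $v$ is fixed by $\iota_2^0$. Thus $T$ has a fixed point, and Theorem~\ref{thm:T} applies.

Assume (ii), and suppose that $Q$ is differentially algebraic in one of its variables. In case (A), $T$ has finite order by Proposition~\ref{prop:closure}. In case (B), no infinite orbit is broken, so by Lemma~\ref{lem:broken} either $T$ has finite order or all its orbits are infinite. In every case, no orbit of $T$ is broken.

We now compute $J$, parametrizing $\cP$ by the length element $|dX|$. Let $r$ be the function on $\cP$ that equals $r_a$ on the edge corresponding to the $a$-th vertex of $\cN$. Then $|dY|=r\,|dX|$. The involution $\iota_1^0$ preserves $|dX|$ and $\iota_2^0$ preserves $|dY|$, so
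\[
T'(v)=\frac{r(\iota_1^0v)}{r(Tv)} .
\]
Let $\rho(v)=r(v^+)/r(v^-)$. This equals $r_{a+1}/r_a$ at the vertex between the edges $a$ and $a+1$, and $1$ away from the vertices. Since $\iota_1^0$ reverses the orientation, the jump of $T$ at $v$ is $\rho(\iota_1^0v)^{-1}\rho(Tv)^{-1}$. Therefore
\[
J(\cO)^{-1}=\prod_{v\in\cO}\rho(v)\prod_{v\in\iota_1^0\cO}\rho(v).
\]
The sets $\cO$ and $\iota_1^0\cO$ are equal or disjoint, and their union is an orbit of the group $\langle\iota_1^0,\iota_2^0\rangle$. So the product of $\rho$ over any orbit of this group is $1$.

Consider the graph on such an orbit whose edges are given by the two involutions. It is a path or a cycle. Loops, which come from fixed points, can only occur at its ends, so there are at most two of them. On the whole of $\cP$ there are four loops, located at the rightmost, leftmost, topmost and lowest vertices. Hence the orbit of $v_1$ contains some vertices of $\cP$ but not all of them. These vertices give a nonempty proper subset $I$ with $\prod_{a\in I}r_{a+1}/r_a=1$, contradicting (ii).
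\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Suppose that $Q$ is $\partial_\star$-algebraic, and take an equation with coefficients in $\Q$. The coefficients of $Q$ are polynomials over $\Q$ in the weights, which are algebraically independent. So the equation holds for all values of the weights, including zero.

Let $s,s'$ be the two given steps, and let $\Lambda$ be the interior of the cone they span. It contains one closed quadrant, with the origin removed. Give weight zero to the steps in $\Lambda$, and let $\cS'$ be the set of remaining steps. The removed steps are positive combinations of $s$ and $s'$, so $\cS'$ satisfies (H1). It also satisfies (H2). Indeed, either one of $s,s'$ lies in $\N^2$, or $\Lambda$ contains the negative quadrant and no step of $\N^2$ has been removed.

The convex hull of $\cS'$ has no vertex in $\Lambda$, so one of its edges crosses the whole of $\Lambda$. This edge is seen from the origin under an angle less than $\pi$. Its endpoints therefore lie in the same open quadrants as $s$ and $s'$. Thus $\cS'$ satisfies (i), a property that is unaffected by the normalization (H3). This contradicts Theorem~\ref{thm:main}.
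\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orthant}]
Write $x,y$ for the first two variables and $z=(z_3,\dots,z_d)$ for the others. The gradient of $S$ in logarithmic coordinates is a diffeomorphism of $\R^d$. So there is a positive point at which $S_x=S_y=0$ and all the $S_{z_l}$ are positive. We freeze $z$ at its value at this point.

Then $S(x,y,z)$ is a jump polynomial in $x,y$ with positive weights, whose Newton polygon satisfies (H1) and (i). We attach to it $\Omega$, $\sigma$, $c_k$ and $T$ as before. If $t_1$ is close enough to $t_c$, all the $S_{z_l}$ are positive on $\Omega'$.

Let $B$ count the exit walks from the orthant that end with a negative second coordinate, and let $A$ count the other exit walks. Equation~\eqref{eq:func} still holds, with the monomial of the starting point in all the variables. Each of $A$ and $B$ is a finite sum of terms, each of which is a negative power of one variable times a series in the remaining variables. Such a series converges near a point of $\Omega'$ as soon as the derivative of $S$ in that one variable is positive there. Indeed, decreasing this variable slightly gives $tS<1$.

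It follows that $\psi$ is analytic on $\Delta\cap\Omega'$. It is positive there, because all the coordinates of the drift are positive. It also follows that near $\Gamma_1\cap\Omega'$, the series $A$, which has no negative power of $y$, is holomorphic in $y$ on a disc of radius larger than $y^+$. These are the only properties of $A$ used in Section~\ref{sec:psi}. So Proposition~\ref{prop:reflection} and Corollary~\ref{cor:W} hold over $\Omega'$.

Suppose that $Q$ is differentially algebraic in $x$, $y$ or $t$. Equations with constant coefficients remain valid when $z$ is frozen, so the proof of Theorem~\ref{thm:obstruction} applies over $\Omega'$. In case (A), the identity $\wt\sigma^{\,n}=\tau^2$ extends to the whole of the walls by analyticity. So~\eqref{eq:closure} holds, which is impossible since $T$ has a fixed point by (i). Case (B) is impossible by Lemma~\ref{lem:broken} and Proposition~\ref{prop:trop}, which depend only on the jump polynomial.
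\end{proof}

\end{document}
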